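# A least-squares proof of the Bell–Nagórko duality theorem for property A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Nagórko showed that the constant governing Yu's property A on a finite graph is the optimal value of a flow problem and of a weighted isoperimetric problem, and that the second problem is a projection of the first. We give a one-page proof. Both existence statements in the theorem come from minimizing one function, the sum of the squared unmet demands. The proof uses no duality or separation theorem, no max-flow min-cut theorem and no augmenting paths.

## 1. The theorem

Let $G=(V,E)$ be a finite oriented graph without loops. A *scale* is a family $(S_i)_{i\in V}$ of nonempty subsets of $V$. Its *dual scale* consists of the sets $A_k=\{i: k\in S_i\}$ for $k\in V$, which cover $V$. Call a nonempty set $T$ *small* if it lies in some $A_k$. Let $\partial T$ be the set of edges with exactly one end in $T$. We write $g(X)=\sum_{x\in X}g(x)$, and take a maximum over no edges to be $0$.

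For $f\colon V\to\mathbb R$ and $\varphi\colon E\to\mathbb R$, define the gradient and the net inflow by
$$\nabla f(ij)=f(j)-f(i),\qquad \nabla^*\varphi(i)=\sum_{ji\in E}\varphi(ji)-\sum_{ij\in E}\varphi(ij).$$
Then $\langle \nabla f,\varphi\rangle=\langle f,\nabla^*\varphi\rangle$ and $|\nabla 1_T|=1_{\partial T}$.

A *demand* is any function $\eta\colon V\to\mathbb R$. A *capacity* is a function $\kappa\colon E\to[0,\infty)$ with $\kappa(E)\le1$. A *network* $(\eta,\kappa,\varphi)$ consists of a demand, a capacity and *pseudo-flows* $\varphi_k\colon E\to\mathbb R$ with $|\varphi_k|\le\kappa$, one for each $k\in V$.

The following problems are numbered as in [BN].

**(I) Probability measures.** Minimize $\max_{ij\in E}\|\xi_i-\xi_j\|_1$ over families of probability measures $\xi_i$ supported in $S_i$. The minimum exists by compactness. Call it $\varepsilon$.

**(II) Pseudo-flows.** Maximize $\eta(V)$ over *feasible* networks, meaning those with $\nabla^*\varphi_k\ge\eta$ on $A_k$ for every $k$.

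**(III) Isoperimetric inequalities.** Maximize $\eta(V)$ over *isoperimetric pairs*, meaning pairs of a demand and a capacity with $\eta(T)\le\kappa(\partial T)$ for every small $T$.

**(IV) Partitions of unity.** Minimize $\operatorname{var}(f)=\max_e\sum_k|\nabla f_k(e)|$ over families of functions $f_k\ge0$ with $f_k=0$ off $A_k$ and $\sum_k f_k=1$.

**(V) Flat partitions of unity.** Minimize $\operatorname{var}(z)=\max_e\sum_{T:\,e\in\partial T}z_T$ over weights $z_T\ge0$ on small sets with $\sum_T z_T1_T=1$.

Problems (I) and (IV) are the same problem: put $f_k(i)=\xi_i(k)$.

**Theorem 1** (Bell–Nagórko [BN, Theorems 3.2, 4.5, 4.8 and 5.1]). *For every finite graph and every scale:*

*(a) All five optima are attained and equal $\varepsilon$.*

*(b) A pair $(\eta,\kappa)$ is isoperimetric if and only if it extends to a feasible network $(\eta,\kappa,\varphi)$.*

Assuming the $S_i$ nonempty loses nothing. If some $S_i$ is empty, the minimization problems are infeasible and $\eta(i)$ is unconstrained, so all five values are $+\infty$. The proof of (b) below does not use the assumption.

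### Previous proofs

The proof in [BN] has four parts.

1. It computes the dual of (I) and invokes strong duality for linear programs.
2. It computes the dual of (III) and invokes strong duality again.
3. It connects the two computations by merging and slicing partitions of unity.
4. It proves (b) separately, by minimizing the total unmet demand and studying a maximal set of vertices joined by unsaturated paths.

I know of no later proof. One can shorten this proof by citation, since (b) is a form of Gale's supply–demand theorem [G]. One can also replace linear programming by a separating hyperplane, as in a related lemma on vertex separators [E, Lemma 4.1]. These routes leave the existence statements to the cited theorems.

### What is new

The contribution is the proof in Section 2. We square the unmet demands and minimize their sum.

- If demands and capacities are fixed, the set where a pseudo-flow leaves demand unmet is itself a violated isoperimetric constraint.
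- If they may vary with the total demand fixed, the unmet demands are themselves a multiple of a partition of unity.

Each observation leads to a contradiction in one displayed line. The only facts needed about optimization are that a continuous function attains its minimum on a compact set, and that its derivative at a minimum is nonnegative in every admissible direction.

The underlying devices are old. Least-squares residuals give certificates in Farkas' lemma; see [D]. Quadratic potentials are used in multicommodity flow algorithms [AL, L]. The unsquared unmet demand appears in [BN, Theorem 5.1], and Step 1 below condenses elementary observations from [BN, Section 4].

Sections 3 and 4 are not needed for Theorem 1. They give short proofs of the reduction of property A to finite graphs and of the principal applications in [BN].

## 2. Proof of Theorem 1

### Step 1. The easy inequalities

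If a network is feasible and $T\subset A_k$, then
$$\eta(T)\le\langle 1_T,\nabla^*\varphi_k\rangle=\langle\nabla 1_T,\varphi_k\rangle\le\kappa(\partial T).$$
This is the "if" part of (b).

If $(\eta,\kappa)$ is isoperimetric and $z$ is a flat partition of unity, then
$$\eta(V)=\sum_T z_T\,\eta(T)\le\sum_T z_T\,\kappa(\partial T)=\sum_e\kappa(e)\sum_{T:\,e\in\partial T}z_T\le\operatorname{var}(z).$$

Given a partition of unity $f$, slice it into level sets. That is, for small $T$ put
$$z_T=\sum_k\operatorname{length}\{s>0:\{f_k>s\}=T\}.$$
For $a,b\ge0$ we have $a=\int_0^\infty 1_{a>s}\,ds$ and $|a-b|=\int_0^\infty|1_{a>s}-1_{b>s}|\,ds$. Hence $\sum_Tz_T1_T=1$ and $\operatorname{var}(z)=\operatorname{var}(f)$.

The optimal values therefore satisfy
$$\mathrm{(II)}\le\mathrm{(III)}\le\mathrm{(V)}\le\mathrm{(IV)}=\mathrm{(I)}=\varepsilon.\tag{1}$$
It remains to extend every isoperimetric pair to a feasible network, and to find a feasible network with $\eta(V)=\varepsilon$.

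### Step 2. The function to minimize

Define the *unmet demands* $u_k$ of a network, and their energy $Q$, by
$$u_k=1_{A_k}\cdot\max(0,\ \eta-\nabla^*\varphi_k),\qquad Q=\tfrac12\sum_k\|u_k\|_2^2 .$$
The network is feasible exactly when $Q=0$. The function $\frac12\max(0,s)^2$ has the continuous derivative $\max(0,s)$. So $Q$ is continuously differentiable, does not depend on $\kappa$, and satisfies
$$\frac{\partial Q}{\partial\eta(i)}=\sum_k u_k(i),\qquad \frac{\partial Q}{\partial\varphi_k(e)}=-\nabla u_k(e).\tag{2}$$

### Step 3. Proof of (b)

Fix an isoperimetric pair $(\eta,\kappa)$, and minimize $Q$ over the compact box $|\varphi_k|\le\kappa$, $k\in V$. Suppose that $T=\{u_k>0\}$ is nonempty for some $k$. Then $T$ is small.

For $e\in\partial T$, the number $\nabla u_k(e)$ is nonzero and has the sign of $\nabla1_T(e)$. By (2) and minimality, $\varphi_k(e)=\kappa(e)\nabla1_T(e)$. In words, every boundary edge carries its full capacity into $T$. But demand is unmet at every vertex of $T$, so
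$$\kappa(\partial T)=\langle\nabla1_T,\varphi_k\rangle=\langle 1_T,\nabla^*\varphi_k\rangle<\eta(T).$$
This is a contradiction. Hence $Q=0$.

### Step 4. Proof of (a)

We need a feasible network with $\eta(V)=\varepsilon$. If $E=\emptyset$, the zero network will do, so assume $E\neq\emptyset$.

Minimize $Q$ over the nonempty closed convex set of all networks with $\eta(V)=\varepsilon$. The minimum exists because the sublevel sets are bounded. Indeed, $|\nabla^*\varphi_k|\le1$ and the $A_k$ cover $V$, so $\eta\le1+\sqrt{2Q}$. The fixed total then bounds $\eta$ from below as well.

Suppose that $Q>0$ at the minimum. We may move demand freely between any two vertices, so by (2) the function $\sum_k u_k$ is a constant $c$. Since $Q>0$, we have $c>0$. Thus **$(u_k/c)$ is a partition of unity as in (IV)**. By the definition of $\varepsilon$, some edge $e$ satisfies $\sum_k|\nabla u_k(e)|\ge c\varepsilon$.

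Consider the network with the same demand, capacity $1_{\{e\}}$, and pseudo-flows $\psi_k=\operatorname{sign}(\nabla u_k(e))\,1_{\{e\}}$. The derivative of $Q$ towards this network is nonnegative. By (2), this says that $\sum_k\langle\nabla u_k,\psi_k-\varphi_k\rangle\le0$. Also $\nabla^*\varphi_k=\eta-u_k$ wherever $u_k>0$. Therefore
$$c\varepsilon\le\sum_k\langle\nabla u_k,\psi_k\rangle\le\sum_k\langle u_k,\nabla^*\varphi_k\rangle=\sum_k\langle u_k,\eta-u_k\rangle=c\varepsilon-2Q.$$
This is a contradiction. Hence $Q=0$, and equality holds throughout (1).

This network attains the optima in (II) and (III). Slicing an optimal $f$ attains the optimum in (V). ∎

**Remark.** The proof did not need the fact that these problems are formally dual linear programs, but it can be read off directly. Write (I) as the minimization of $t$ subject to
$$\sum_kf_k=1,\qquad \pm\nabla f_k(e)\le t_{k,e},\qquad \sum_kt_{k,e}\le t,$$
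with all variables nonnegative and $f_k=0$ off $A_k$. Give these constraints the multipliers $\eta$, $\varphi_k^\pm\ge0$ and $\kappa\ge0$. The columns of $f_k(i)$, $t_{k,e}$ and $t$ give
$$\eta\le\nabla^*(\varphi_k^+-\varphi_k^-)\text{ on }A_k,\qquad \varphi_k^++\varphi_k^-\le\kappa,\qquad \kappa(E)\le1.$$
This is (II) with $\varphi_k=\varphi_k^+-\varphi_k^-$. In the same way, the column of $z_T$ in (V) gives the constraint $\eta(T)\le\kappa(\partial T)$ of (III).

## 3. Infinite graphs and property A

For a locally finite graph $G$ and an integer $R\ge0$, let $\varepsilon_R(G)$ be the infimum in (I) when $S_i$ is the ball $B(i,R)$ in the undirected path metric. As in [BN], $G$ has *property A* if $\varepsilon_R(G)\to0$ as $R\to\infty$. A subgraph is *convex* if its path metric agrees with that of $G$.

The next theorem reduces property A to the finite problems of Theorem 1. One direction of its proof in [BN] passes through both dual problems. The standard arguments, nearest-point retraction and compactness (cf. [W1]), are enough.

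**Theorem 2** ([BN, Theorem 2.4]). *Let a locally finite graph $G$ be the union of finite convex subgraphs $G_1\subset G_2\subset\cdots$. Then*
$$\sup_n\varepsilon_{2R}(G_n)\le\varepsilon_R(G)\le\liminf_n\varepsilon_R(G_n).$$
*In particular, $G$ has property A if and only if $\lim_{R}\limsup_n\varepsilon_R(G_n)=0$.*

*Proof.* Let $p$ send each vertex at finite distance from $G_n$ to a nearest vertex of $G_n$. If $i\in G_n$ and $d(i,k)\le R$, then $d(k,p(k))\le R$, so $d(i,p(k))\le2R$. Thus, if $(\xi_i)$ is admissible for $G$ at radius $R$, the push-forwards $(p_*\xi_i)_{i\in G_n}$ are admissible for $G_n$ at radius $2R$. Pushing forward does not increase $\ell^1$ distances. This gives the first inequality.

For the second, take optimal measures $\xi_i^n$ on $G_n$. For fixed $i$ they lie in the compact simplex of probability measures on the finite ball $B(i,R)$. By a diagonal argument, pass to a subsequence that realizes the lower limit and along which every $\xi_i^n$ converges. Each edge lies in $G_n$ for large $n$, so the limit measures have variation at most $\liminf_n\varepsilon_R(G_n)$.

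The last assertion follows because $\varepsilon_R$ is nonincreasing in $R$. ∎

## 4. Applications

Let $G$ again be finite, with $E\ne\emptyset$. The Cheeger constant at the dual scale is $\gamma=\min|\partial T|/|T|$, where $T$ ranges over small sets.

**Corollary 3** (cf. [BN, Theorems 6.1 and 7.2]). *Problem (II), restricted to constant $\eta$ and $\kappa\equiv1/|E|$, has value $\gamma|V|/|E|$. This equals $\varepsilon$ if the scale-preserving automorphisms of $G$, which may reverse edges, are transitive on vertices and on edges.*

*Proof.* Such a pair is isoperimetric exactly when $\eta\le\gamma/|E|$, so Theorem 1(b) gives the first claim. For the second, take an optimal pair in (III) and enlarge $\kappa$ so that $\kappa(E)=1$. Its average over the automorphisms is still optimal, and has constant $\eta$ and $\kappa\equiv1/|E|$. ∎

Cubes and graphs of large girth are treated separately in [BN]. The radial flow used there for cubes handles both, and needs no binomial estimates.

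**Proposition 4.** *Let $G$ be a finite simple $D$-regular graph. Suppose there are numbers*
$$D=b_0\ge\dots\ge b_R>0,\qquad 0=c_0<c_1\le\dots\le c_R$$
*such that, whenever $d(k,i)=m\le R$, the vertex $i$ has $b_m$ neighbours at distance $m+1$ from $k$ and $c_m$ at distance $m-1$. Let $n_m=b_0\cdots b_{m-1}/(c_1\cdots c_m)$ and $N_m=n_0+\dots+n_m$ be the sizes of spheres and balls. Then*
$$\varepsilon_R(G)=\frac{2n_Rb_R}{DN_R}.$$

*Proof.* Let $i$ and $j$ be adjacent. There are $b_1\cdots b_R$ geodesics of length $R+1$ that begin $j,i$. Their endpoints form $B(i,R)\setminus B(j,R)$, and each endpoint occurs $c_1\cdots c_R$ times. So this set has $n_Rb_R/D$ elements, and the uniform measures on balls give the upper bound.

For the lower bound put $h_m=n_mb_m/N_m$. Since $n_lc_l=n_{l-1}b_{l-1}$ for $l\ge1$, telescoping gives
$$h_m=\frac1{N_m}\sum_{l\le m}n_l(b_l-c_l).$$
This is a running average of a nonincreasing sequence, so $h_m\ge h_R$ for $m\le R$.

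Take $\kappa\equiv1/|E|$. For each $m\le R$, let $\varphi_k$ send $h_R/(h_m|E|)$ inwards along every edge between the spheres of radii $m+1$ and $m$ about $k$. Let it vanish on all other edges. The total inflow into $B(k,m)$ is then $h_RN_m/|E|$, and the net inflow is constant on spheres. Hence $\nabla^*\varphi_k=h_R/|E|$ on $B(k,R)$. By (1), $\varepsilon_R(G)\ge h_R|V|/|E|=2h_R/D$. ∎

For the $D$-cube with $R<D$, take $b_m=D-m$ and $c_m=m$. For a $D$-regular graph with $D\ge3$ and girth greater than $2R+1$, take $b_m=D-1$ and $c_m=1$ for $m\ge1$. We obtain, respectively,
$$\varepsilon_R=\frac{2\binom{D-1}{R}}{\sum_{m\le R}\binom Dm}\qquad\text{and}\qquad \varepsilon_R=\frac{2(D-2)(D-1)^R}{D(D-1)^R-2}.$$
These are [BN, Theorems 8.1 and 9.1]. The first formula also holds for $R\ge D$, when both sides vanish.

The first value tends to $2$ as $D\to\infty$, and the second is at least $2/3$. The value of $\varepsilon_R$ on a disjoint union is at least its value on each component. So property A fails for the disjoint union of all cubes (Nowak [N]), and for any disjoint union of finite regular graphs of degree at least $3$ whose girths tend to infinity (Willett [W2]).
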